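# Spin-orbit splitting and polarization of Hawking radiation in Kerr spacetime

Claude

*Autonomous unpublished manuscript*

The Hawking radiation of the massless Dirac field and of the photon field is treated in a unified way, with no semiclassical, low-frequency or slow-rotation approximation. For every rotating subextremal Kerr black hole and at every frequency, we prove three inequalities. Each co-rotating mode is emitted more strongly than its counter-rotating partner. The radiation along the axis is partially circularly polarized, with its spin parallel to the angular momentum of the hole. The net spin radiated over all directions has the same sign. Since a Schwarzschild black hole emits unpolarized radiation, this radiation is polarized if and only if the hole rotates.

&nbsp;

The coupling of spin to a gravitational field has been studied extensively, both for rays [1,2] and for Hawking radiation [3-11]. Using a slowly varying envelope approximation, Wang [3] argued that spin-orbit coupling splits the levels of massless Dirac particles and photons in Schwarzschild spacetime and partially polarizes their Hawking radiation. For rotating holes, the preference for co-rotating modes appears in Page's numerical work [4]. The helicity asymmetry was found for neutrinos by Vilenkin [5] and by Leahy and Unruh [6], and was later studied for photons as well [7,8]. Its sign is known from low-frequency expansions, numerical calculations [5-9], and approximate spin-spin or anomaly arguments [10,11]. We know of no proof that holds for all frequencies and rotation rates. The difficulty is that the Boltzmann factor favors co-rotating modes while the potential barrier disfavors them. In this paper we give such a proof for both fields. We set $\hbar=G=k_B=1$ and take the speed of light to be 1. The spin is $s=1/2$ for the Dirac field and $s=1$ for the photon field.

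For a Kerr black hole of mass $M$ and angular momentum $Ma$, with $0\le a<M$, let

$$\Delta=r^2-2Mr+a^2,\quad d=\sqrt{M^2-a^2},\quad r_+=M+d,\quad \Omega_H=\frac{a}{2Mr_+},\quad T_H=\frac{d}{4\pi Mr_+}.\tag{1}$$

For a mode proportional to $e^{-i\omega t+im\phi}$, with $\omega>0$, we write

$$c=a\omega,\quad \beta=4c(c-m),\quad \epsilon=2M\omega,\quad k=2\omega d,\quad y=\frac{\omega-m\Omega_H}{2\pi T_H}.\tag{2}$$

Let $\mu=\cos\theta$ and $P=1-\mu^2$. The spheroidal harmonics $S_{lm}(\mu)$ of spin weight $-s$ [12] are the regular real eigenfunctions of

$$H(m,c)=-\partial_\mu P\partial_\mu+\frac{m^2+s^2-2ms\mu}{P}+c^2P-2c(m+s\mu).\tag{3}$$

They are normalized in $L^2(-1,1)$ and behave as $(1\mp\mu)^{|m\mp s|/2}$ at $\mu=\pm1$. The eigenvalues $\Lambda_{lm}$, $l\ge\max(|m|,s)$, are simple, increase with $l$, and equal $l(l+1)$ at $c=0$. We put $\langle g\rangle=\int gS_{lm}^2\,d\mu$ and $X_{lm}=\langle\mu\rangle$.

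At infinity the Hawking state is diagonal in $\omega,l,m$ and helicity. The number of quanta of helicity $\pm s$ emitted per unit time, frequency and $\mu$ is [4,6,8,9]

$$I_\pm(\mu)=\frac1{2\pi}\sum_{l,m}N_{lm}S_{lm}(\pm\mu)^2,\qquad N_{lm}=\frac{\mathcal T_{lm}}{e^{2\pi y}-(-1)^{2s}},\tag{4}$$

where $\mathcal T_{lm}$ is the greybody factor. For $a=0$, $N_{lm}$ is independent of $m$, and the addition theorem gives $I_+=I_-$. This standard fact shows that the polarization proposed in Ref. [3] is absent from the radiation that reaches infinity.

We shall prove that *for $s=1/2$ and $s=1$, every $0<a<M$ and every $\omega>0$,*

$$N_{lm}>N_{l,-m}\qquad(0<m\le l),\tag{5}$$

$$I_+(1)>I_-(1),\tag{6}$$

$$s\int_{-1}^1\mu\,[I_+(\mu)-I_-(\mu)]\,d\mu>0.\tag{7}$$

We first study the angular equation, then obtain an exact formula for $N_{lm}$, and finally compare the modes.

In the angular equation it is useful to allow any real $c$. The reflection $\mu\to-\mu$ turns $H(-m,c)$ into $H(m,-c)$, so that

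$$\Lambda_{l,-m}(c)=\Lambda_{lm}(-c),\qquad X_{l,-m}(c)=-X_{lm}(-c).\tag{8}$$

Define $W_j=(m-j\mu)/\sqrt P-c\sqrt P$ and $L_j=\sqrt P\,\partial_\mu+W_j$. Then

$$H(m,c)=L_s^\dagger L_s+s^2-s-2(2s-1)c\mu,\qquad H(m,-c)=-\partial_\mu P\partial_\mu+W_s^2+s^2+4mc.\tag{9}$$

At $c=0$ the eigenvalues of $L_s^\dagger L_s$ are $(l+s)(l-s+1)$, and $L_s$ differs from its value at $c=0$ by an operator of norm $|c|$. For $m,c\ge0$ the min-max principle therefore gives

$$\Lambda_{lm}(-c)\ge s^2+4mc,\tag{10}$$

$$\Lambda_{lm}(c)\ge\Big[\sqrt{(l+s)(l-s+1)}-c\Big]_+^2+s^2-s-2(2s-1)c,\tag{11}$$

where $[z]_+=\max(z,0)$.

Let $D=L_{1/2}$ for the Dirac field and $D=L_0L_1$ for the photon field. In both cases

$$D=E^{-1}P^{s/2}\partial_\mu^{2s}P^{s/2}E,\qquad E=e^{-c\mu}\Big(\frac{1+\mu}{1-\mu}\Big)^{m/2}.\tag{12}$$

The Teukolsky-Starobinsky identities [13,14] state that

$$D^\dagger DS_{lm}=C_{lm}S_{lm},\quad (DS_{lm})(\mu)=\pm\sqrt{C_{lm}}\,S_{lm}(-\mu),\quad C=\begin{cases}\Lambda+1/4,&s=1/2,\\ \Lambda^2-\beta,&s=1.\end{cases}\tag{13}$$

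In particular $C\ge0$. Since $\partial_cD=\mu D-D\mu$, the Hellmann-Feynman theorem applied to $H$ and to $D^\dagger D$ gives

$$\partial_c\Lambda=-2(m-c\langle P\rangle)-2sX,\qquad \partial_cC=-4XC.\tag{14}$$

Let us first consider the Dirac field, with $m\ge1/2$. Equations (13) and (14) give

$$2\Lambda X=m-c\langle P\rangle.\tag{15}$$

The right side is positive for $c\le m$, and $\Lambda>0$ at $c=0$. By continuity, $X>0$ for all $c\le m$. Moreover, if $l>m$ and $c\ge m$, then either $c\le m+1$ and Eq. (11) gives $\Lambda\ge0$, or else $\beta>6$.

Now consider the photon field, with $m\ge1$. The function $P^{1/2}ES_{lm}$ and its first derivative vanish at $\mu=-1$. Integrating Eq. (13) twice with the help of Eq. (12), we obtain

$$S_{lm}(\mu)=\pm\sqrt{C_{lm}}\int_{-1}^1\mathcal K(\mu,\nu)S_{lm}(\nu)\,d\nu,\qquad \mathcal K=\frac{[\mu+\nu]_+}{E(\mu)E(\nu)\sqrt{P(\mu)P(\nu)}}.\tag{16}$$

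The kernel is symmetric and nonnegative. The lowest eigenfunction $S_{mm}$ is positive, so it satisfies Eq. (16) with the plus sign, and

$$X_{mm}=\tfrac12\sqrt{C_{mm}}\iint(\mu+\nu)\,\mathcal K\,S_{mm}(\mu)S_{mm}(\nu)\,d\mu\,d\nu>0.$$

For $l>m$ the function $S_{lm}$ changes sign. Taking absolute values in Eq. (16) and integrating against $S_{mm}$ gives $C_{lm}>C_{mm}$. Together with $\Lambda_{lm}>\Lambda_{mm}$, this implies

$$\Lambda_{lm}>|\Lambda_{mm}|\qquad(l>m).\tag{17}$$

Equations (13) and (14) also give

$$(C-\Lambda)X=\Xi\equiv\Lambda(m-c\langle P\rangle)+2c-m.\tag{18}$$

For $l>m$ we distinguish four ranges of $c$.

1). For $c\le0$, we have $\Xi\ge(\Lambda-1)m-2|c|$. This is positive by Eq. (10) when $c<0$, and because $\Lambda=l(l+1)$ when $c=0$.

2). For $0<c<m/2$, Eq. (11) gives $\Lambda>1+m^2/4$, so $\Xi>c$.

3). For $m/2\le c\le m$, Eq. (17) gives $\Lambda>0$, so $\Xi>0$.

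4). For $c\ge m$, one has $\Lambda>1$. Otherwise $0<\Lambda\le1$ and $0\le C\le\Lambda^2\le\Lambda$. The left side of Eq. (18) would then be less than 1 in modulus, whereas $\Xi\ge\Lambda(m-c)+2c-m\ge c\ge1$.

By 1)-3), $X$ does not vanish for $c\le m$. At $c=0$ it equals $m/[l(l+1)]>0$. Thus, for both fields,

$$X_{lm}(c)>0\qquad(l\ge m\ge s,\ \ -\infty<c\le m).\tag{19}$$

Equations (8), (10), (13) and (17) also show that $C_{lm}$ increases with $l$ for every $m$.

Next we show that, for $m\ge s$ and $c>0$,

$$\Lambda_{lm}<\Lambda_{l,-m},\qquad C_{lm}\le C_{l,-m}.\tag{20}$$

Replace the last term of Eq. (3) by $2\tau c(m+s\mu)$. The eigenvalue $\Lambda(\tau)$ runs from $\Lambda_{lm}$ at $\tau=-1$ to $\Lambda_{l,-m}$ at $\tau=1$, and $\Lambda'(\tau)=2c\langle m+s\mu\rangle>0$. This proves the first inequality, and also the second for the Dirac field.

For photons we need $\Lambda(1)^2-\Lambda(-1)^2\ge8mc$. When $\tau\ge0$, one has $\Lambda(\tau)\ge\langle(m^2+1-2m\mu)/P\rangle$. Since

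$$(m^2+1-2m\mu)(m+\mu)-2mP=(m^2-1)(m-\mu)\ge0,$$

the Cauchy-Schwarz inequality gives $\Lambda(\tau)\langle m+\mu\rangle\ge2m$. Hence $\Lambda(1)^2-\Lambda(0)^2\ge8mc$, which suffices if $\Lambda(-1)\ge0$. If $\Lambda(-1)<0$, Eq. (11) gives $\Lambda(-1)^2\le4c^2$, while Eq. (10) gives $\Lambda(1)^2\ge(1+4mc)^2>8mc+4c^2$. This proves Eq. (20).

The last angular property concerns partial sums. For $m\ge0$ and $c>0$, let a tilde denote quantities belonging to $H(m,-c)$. For every bounded nondecreasing function $g$ and every $l_0$,

$$\sum_{l\le l_0}\int g\,\tilde S_{lm}^2\,d\mu\ \le\ \sum_{l\le l_0}\int g\,S_{lm}^2\,d\mu.\tag{21}$$

The reason is that $H(m,-c)-H(m,c)=4c(m+s\mu)$ increases with $\mu$. The proof uses the familiar representation of free fermions by nonintersecting paths.

Impose Dirichlet conditions at $\mu=\pm(1-\delta)$ and replace derivatives by three-point differences. Any fixed number of eigenfunctions converge in $L^2$ when first the mesh and then $\delta$ tend to zero. It is therefore enough to treat a symmetric tridiagonal matrix $J$ with negative off-diagonal entries, perturbed by an increasing diagonal matrix $v$.

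For small $h>0$, the matrix $B=1-hJ$ has nonnegative entries and satisfies

$$B(i,j)B(i',j')\ge B(i,j')B(i',j)\qquad(i<i',\ j<j').$$

Indeed, the right side vanishes unless $j=i$ and $i'=j'=i+1$, and in that case it is $O(h^2)$. Let $n$ be the number of terms in Eq. (21). Consider sequences of ordered tuples $i^p_1<\dots<i^p_n$, with $|p|\le p_0$, and give them the weight $\prod_{p,\alpha}B(i^p_\alpha,i^{p+1}_\alpha)$. They form a distributive lattice under componentwise maximum and minimum, and the weight is log-supermodular. The FKG inequality [15] states that increasing functions are positively correlated under such a weight. Multiplying the weight by the decreasing function $\exp[-h\sum_{p,\alpha}v(i^p_\alpha)]$ can therefore only lower the mean of $\sum_\alpha g(i^0_\alpha)$.

As $p_0\to\infty$, the distribution of $i^0$ tends to the square of the Perron vector of the symmetric transfer matrix. That matrix is $1-hJ_n+O(h^2)$, where $J_n$ is the $n$-fermion Hamiltonian built from $J$, or from $J+v$ for the modified weight. As $h\to0$, the Perron vector tends to the Slater determinant of the $n$ lowest eigenvectors. The two means become the two sides of Eq. (21), which is thus proved.

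Let us turn to the radial equation, from now on with $c>0$. Put $K=(r^2+a^2)\omega-am$, and write the Teukolsky function of spin weight $-s$ as $e^{i\chi}\Phi$, where $\chi'=K/\Delta$. The Teukolsky equation [12] becomes

$$\Delta\Phi''+[(1-s)\Delta'+2iK]\Phi'+[2i\omega(1-2s)r-\Lambda-s+s^2]\Phi=0.\tag{22}$$

The solution that is ingoing at the horizon behaves as

$$\Phi\simeq(r-r_+)^{s-iy}\quad(r\to r_+),\qquad \Phi\simeq Z_{\rm in}r^{-1}e^{-2i\chi}+Z_{\rm out}r^{2s-1}\quad(r\to\infty).\tag{23}$$

The greybody factor is given by $1-\mathcal T=(2\omega)^{-4s}C|Z_{\rm out}/Z_{\rm in}|^2$ [4,13,14]. Mode stability on the real axis [16,17] states that $Z_{\rm in}\ne0$.

We need the flux identity in this normalization. Differentiation shows that $\Psi=\partial_r^{2s}\Phi$ obeys Eq. (22) with $s\to-s$. It follows that

$$\Delta(\Phi\bar\Psi'-\Phi'\bar\Psi)+(s\Delta'-2iK)\Phi\bar\Psi$$

is constant. At the horizon it equals $2d\prod_{j=-s}^s(j+iy)$. At infinity, the series solution of Eq. (22) shows that the outgoing part of $\Psi$ is $C(2i\omega)^{-2s}Z_{\rm out}r^{-2s-1}$ to leading order. The constant is then

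$$(2i\omega)^{2s+1}|Z_{\rm in}|^2+(-2i\omega)^{1-2s}C|Z_{\rm out}|^2.$$

Equating the two values gives

$$(2\omega)^{2s+1}|Z_{\rm in}|^2-(2\omega)^{1-2s}C|Z_{\rm out}|^2=2dq,\tag{24}$$

where $q=y^2+1/4$ for $s=1/2$ and $q=y(y^2+1)$ for $s=1$. In both cases

$$\frac{e^{2\pi y}-(-1)^{2s}}{q}=\frac{2\pi e^{\pi y}}{|\Gamma(1+s-iy)|^2}.$$

Hence $0<N_{lm}<\infty$, and

$$\frac1{N_{lm}}=e^{2\pi y}-(-1)^{2s}+\frac{\pi(2\omega)^{1-2s}e^{\pi y}\,C|Z_{\rm out}|^2}{d\,|\Gamma(1+s-iy)|^2}.\tag{25}$$

For photons at $y=0$, both $N_{lm}$ and this formula are understood by continuity.

To simplify the last term we use a Laplace transform of the kind introduced by Whiting [18] (see also [19,20]). For $p<0$ define

$$Y(p)=\int_{r_+}^{r_+-i\infty}e^{ip(r-M)}\Phi(r)\,dr.\tag{26}$$

The expansion (23) remains valid on this ray, where its $Z_{\rm in}$ term decays exponentially. The boundary terms at $r_+$ vanish because $s>0$. Equation (22) therefore becomes

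$$p(p-2\omega)Y''+[2(p-\omega)+2s(p-2\omega)-2i\epsilon p]Y'+[d^2p^2+2K(M)p+s+s^2-\Lambda-i\epsilon(1+2s)]Y=0,$$

where $K(M)$ is $K$ at $r=M$. The two ends of the ray give

$$Y\simeq{\rm const}\cdot e^{ipd}|p|^{-1-s+iy},\quad |{\rm const}|=e^{-\pi y/2}|\Gamma(1+s-iy)|\qquad(p\to-\infty),$$

$$|Y|\simeq|Z_{\rm out}|\,|p|^{-2s}\qquad(p\to0^-),\tag{27}$$

where we used $\Gamma(2s)=1$. Put $p=-2\omega x$. The function $x^s(1+x)^{-i\epsilon}Y$ then satisfies the real equation

$$\frac{d}{dx}\Big[x(1+x)\frac{df}{dx}\Big]=\Big[\Lambda+\frac{s^2}{x}+\beta x+4c^2x^2-\frac{\epsilon^2x^3}{1+x}\Big]f,\qquad x>0.\tag{28}$$

Let $f$ be the solution with $f\simeq x^{-1-i\eta}e^{ikx}$ at infinity, where $\eta=(k^2+\epsilon^2+\beta)/2k=y-\epsilon$. Define

$$A(\Lambda,\beta)=\lim_{x\to0}x^s|f|.$$

Our transform is a constant multiple of $\bar f$, so Eq. (27) gives $A=(2\omega)^{1-s}e^{\pi y/2}|Z_{\rm out}|/|\Gamma(1+s-iy)|$. Equation (25) becomes

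$$\frac1{N_{lm}}=e^{2\pi y}-(-1)^{2s}+\frac\pi k\,C_{lm}\,A(\Lambda_{lm},\beta)^2.\tag{29}$$

As a check, take $a=0$, $l=s$ and $\omega\to0$. Matching $x^s$ to a Hankel function gives $A^2\simeq8/(\pi k)$ for $s=1/2$ and $A^2\simeq9/(4k^2)$ for $s=1$. Equation (29) then reproduces the known limits $\mathcal T\simeq M^2\omega^2$ and $\mathcal T\simeq64M^4\omega^4/9$ [4].

It remains to compare the amplitudes $A$ at fixed $M,a,\omega$. Put $\zeta=2\sqrt{1+x}-2$ and $w=x^{1/2}(1+x)^{1/4}f$, and let primes now denote $d/d\zeta$. Since $k^2=\epsilon^2-4c^2$, Eq. (28) becomes $w''=Vw$, with

$$V=\frac{s^2-1/4}{x^2}+\frac{\Lambda+1/4}{x}+\beta+G(x),\qquad G=\epsilon^2-k^2x-\frac{\epsilon^2+1/16}{1+x}.\tag{30}$$

The flux is ${\rm Im}(\bar ww')=k$. The modulus $R=|w|$ therefore never vanishes, and it obeys Milne's equation [21]:

$$R''=VR+k^2/R^3,\qquad R\simeq A\zeta^{1/2-s}\ \ (\zeta\to0),\qquad R\simeq x^{-1/4}\ \ (\zeta\to\infty).\tag{31}$$

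The real solution $\varphi\simeq\zeta^{1/2+s}$ that is regular at the origin is

$$\varphi=\frac{2sA}{k}R\sin\vartheta,\qquad \vartheta=\int_0^\zeta\frac{k\,d\zeta}{R^2}.\tag{32}$$

Define $x_*>0$ by $(1+x_*)^2=(\epsilon^2+1/16)/k^2$. We call $(\Lambda,\beta)$ *admissible* if

$$\Lambda+\tfrac14\ge\tfrac12\big(s^2-\tfrac14\big)\qquad\text{and}\qquad V\ge0\ \text{ for }0<x\le x_*.$$

On that interval

$$G\ge-\frac{1+2x}{16(1+x)^2}\ge-\min\Big(\frac1{16},\frac1{8x}\Big).$$

So the condition on $V$ holds if $\beta\ge0$ and $\Lambda\ge0$, and also if $\beta\ge1/16$ and $\Lambda\ge-1/4$. By Eq. (10), all modes with $m\le0$ are admissible. By the remark after Eq. (15) and by item 4), so are all modes with $s\le m\le c$ and $l>m$.

*For an admissible pair, $R$ is nonincreasing.* To see this, take a real point $\zeta_0$ with $x_0\ge x_*$, and continue $w$ along the line $\zeta=\zeta_0+i\sigma$, $\sigma>0$. On this line $x=(\sqrt{1+x_0}+i\sigma/2)^2-1$. Hence

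$${\rm Im}\,x>0,\qquad |1+x|\ge1+x_0,\qquad |x+2|\ge2.$$

The last inequality is equivalent to ${\rm Re}(1/x)\ge-1/4$. It follows that

$${\rm Im}\,V={\rm Im}\Big(\frac1x\Big)\Big[\Lambda+\frac14+2\Big(s^2-\frac14\Big){\rm Re}\,\frac1x\Big]+({\rm Im}\,x)\Big[\frac{\epsilon^2+1/16}{|1+x|^2}-k^2\Big]\le0.\tag{33}$$

The asymptotic form of $f$ holds for $0\le\arg x\le\pi$, so $w$ decays exponentially along the line. Integrating $\partial_\sigma(\bar w\,\partial_\sigma w)=|\partial_\sigma w|^2-V|w|^2$ and taking the imaginary part, we find

$$RR'\big|_{\zeta_0}=\int_0^\infty({\rm Im}\,V)\,|w|^2d\sigma\le0.$$

For $x\le x_*$, Eq. (31) shows that $R$ is convex, so $R'\le0$ there as well.

We can now prove the comparison that we need:

$$A(\Lambda_1,\beta_1)\le A(\Lambda_2,\beta_2)\quad\text{if }\Lambda_1\le\Lambda_2,\ \beta_1\le\beta_2\text{ and }(\Lambda_2,\beta_2)\text{ is admissible}.\tag{34}$$

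The first pair need not be admissible. This matters, because the potential of a co-rotating mode can contain a well. The function $z=\varphi_1/R_2$ satisfies

$$\frac{d^2z}{d\vartheta_2^2}+(1+F)z=0,\qquad F=\Big(\frac{\Lambda_2-\Lambda_1}{x}+\beta_2-\beta_1\Big)\frac{R_2^4}{k^2}.\tag{35}$$

The function $F$ is nonnegative and nonincreasing. As in the Sonine-Pólya theorem [22], the quantity $\mathcal E=(dz/d\vartheta_2)^2+(1+F)z^2$ is nonincreasing, since $d\mathcal E=z^2dF$. At the origin $z\to0$, $Fz^2=O(\zeta)$, and

$$\frac{dz}{d\vartheta_2}=\frac{\varphi_1'R_2-\varphi_1R_2'}{k}\to\frac{2sA_2}{k}.$$

At infinity $R_1/R_2\to1$, so Eq. (32) gives $\limsup z^2=(2sA_1/k)^2$. Since $z^2\le\mathcal E\le(2sA_2/k)^2$, Eq. (34) follows.

The same variables show that the mode sums converge. We have $\Lambda\ge l(l+1)-2c(l+s)$ and $|\beta|\le4c(c+l)$. For large $l$, uniformly in $m$, the mode is therefore admissible and

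$$V\ge\frac{s^2-1/4}{x^2}+\frac{l^2}{2x}\qquad(0<x\le x_*).$$

Let $\zeta_*$ correspond to $x_*$. By Sturm comparison, $\varphi$ and $\varphi'$ are positive on $(0,\zeta_*]$ and grow exponentially with $l$ on $[\zeta_*/2,\zeta_*]$. The Wronskian $\varphi'R-\varphi R'$ starts at $2sA$, has derivative $-k^2\varphi/R^3$, and is at least $\varphi'R>0$. Hence $R\le2sA/\varphi'$, and

$$(2sA)^4\ge k^2\int_0^{\zeta_*}\varphi\,\varphi'^3d\zeta.$$

By Eq. (29), $N_{lm}$ decays exponentially in $l$. Elliptic regularity on the sphere bounds $\sup|S_{lm}|$ by a power of $l$. All the sums and summations by parts below are thus justified.

Let us now apply these results to the Hawking radiation.

1). *Splitting of the modes.* Let $m>0$, so that $m\ge s$. Passing from $m$ to $-m$ strictly increases $y$ and $\beta$. By Eq. (20), it does not decrease $\Lambda$ or $C$. The mode $(l,-m)$ is admissible, so Eq. (34) shows that $A$ does not decrease either. Equation (29) then gives $N_{lm}>N_{l,-m}$, which is Eq. (5).

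Applying the same argument to consecutive values of $l$ gives

$$N_{l+1,m}\le N_{lm}\qquad\text{whenever }m\le c.\tag{36}$$

2). *Polarization on the axis.* Only $m=s$ contributes to $I_+(1)$, and only $m=-s$ contributes to $I_-(1)$:

$$2\pi I_+(1)=\sum_lN_{ls}S_{ls}(1)^2,\qquad 2\pi I_-(1)=\sum_lN_{l,-s}\tilde S_{ls}(1)^2.$$

In Eq. (21), take $g$ to be $1/\delta$ on $(1-\delta,1)$ and zero elsewhere, and let $\delta\to0$. The partial sums of $\tilde S_{ls}(1)^2$ are then at most those of $S_{ls}(1)^2$. The sequence $N_{l,-s}$ is nonincreasing by Eq. (36), and $S_{ls}(1)\ne0$. Summation by parts and Eq. (5) give

$$\sum_lN_{l,-s}\tilde S_{ls}(1)^2\le\sum_lN_{l,-s}S_{ls}(1)^2<\sum_lN_{ls}S_{ls}(1)^2,$$

which is Eq. (6).

3). *Net spin flux.* The left side of Eq. (7) equals $(s/\pi)\sum_{l,m}N_{lm}X_{lm}$. By Eq. (8), the modes $\pm m$ with $m>0$ contribute

$$\Sigma_m=\sum_l\big(N_{lm}X_{lm}-N_{l,-m}\tilde X_{lm}\big)$$

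to this sum. Equation (21) with $g=\mu$ shows that the partial sums of $X_{lm}-\tilde X_{lm}$ are nonnegative. We write

$$\Sigma_m=\sum_l(N_{lm}-N_{l,-m})X_{lm}+\sum_lN_{l,-m}(X_{lm}-\tilde X_{lm})\qquad(c\le m),$$

$$\Sigma_m=\sum_l(N_{lm}-N_{l,-m})\tilde X_{lm}+\sum_lN_{lm}(X_{lm}-\tilde X_{lm})\qquad(c>m).$$

In each line the first sum is positive by Eqs. (5) and (19). The second is nonnegative by Eq. (36) and summation by parts. For photons there are also the modes $m=0$, for which $\tilde X_{l0}=-X_{l0}$. They contribute $\frac12\sum_lN_{l0}(X_{l0}-\tilde X_{l0})$, which is nonnegative for the same reason. This proves Eq. (7).

Equation (5) implies $\sum_{l,m}mN_{lm}>0$, so these fields remove angular momentum from the hole in every frequency band. Equation (6), together with $I_+(-\mu)=I_-(\mu)$, shows that observers on the two halves of the axis see opposite helicities in excess. In both cases the spin points along the angular momentum of the hole. For a massless left-handed neutrino field, Eqs. (6) and (7) establish at all energies the sign found in Refs. [5,6], with antineutrinos emitted preferentially along the angular momentum and neutrinos against it.

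We have not proved that $I_+-I_-$ has a fixed sign at each intermediate latitude, and we have not treated gravitons or the extremal case. For massless Dirac particles and photons from a subextremal Kerr black hole, the radiation of any given frequency is unpolarized in all directions exactly when $a=0$.

&nbsp;

[1] M. A. Oancea et al., Phys. Rev. D **102**, 024075 (2020).

[2] *Spinoptics and the effective shadow area of a Kerr black hole*, arXiv:2612.10758.

[3] Z.-Y. Wang, *Spin-orbit couplings of quantum fields in Schwarzschild spacetime*, arXiv:1412.3522.

[4] D. N. Page, Phys. Rev. D **13**, 198 (1976); **14**, 3260 (1976).

[5] A. Vilenkin, Phys. Rev. D **20**, 1807 (1979).

[6] D. A. Leahy and W. G. Unruh, Phys. Rev. D **19**, 3509 (1979).

[7] P. A. Bolashenko and V. P. Frolov, Theor. Math. Phys. **78**, 31 (1989).

[8] M. Casals, S. R. Dolan, P. Kanti and E. Winstanley, Phys. Lett. B **680**, 365 (2009).

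[9] Y. F. Perez-Gonzalez, arXiv:2307.14408.

[10] D.-C. Dai and D. Stojkovic, arXiv:1008.4586.

[11] V. P. Frolov, A. Koek and A. Zelnikov, arXiv:2212.11320.

[12] S. A. Teukolsky, Astrophys. J. **185**, 635 (1973).

[13] S. A. Teukolsky and W. H. Press, Astrophys. J. **193**, 443 (1974).

[14] S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford University Press, 1983), Chs. 8 and 10.

[15] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[16] L. Andersson, S. Ma, C. Paganini and B. F. Whiting, arXiv:1607.02759.

[17] R. Teixeira da Costa, arXiv:1910.02854.

[18] B. F. Whiting, J. Math. Phys. **30**, 1301 (1989).

[19] M. Casals and R. Teixeira da Costa, arXiv:2105.13329.

[20] O. Petersen and A. Vasy, arXiv:2608.26034.

[21] W. E. Milne, Phys. Rev. **35**, 863 (1930).

[22] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Sec. 7.31.
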